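\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\cB}{{\cal B}}
\newcommand{\mb}{\bar\mu}
\newcommand{\Ds}{D\!\!\!\!/\,}
\newcommand{\tr}{{\rm tr}\,}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Exact Thermal Equilibrium in\\[2mm] Constant Electromagnetic Fields}\\[8mm]
{\bf Abstract}
\end{center}
\begin{quotation}\noindent
The one--loop effective Lagrangian and the current of an $e^+e^-$ gas are derived from the exact equilibrium state, for constant fields of any strength and orientation and for any temperature and density. The proper--time integral is found to end at a finite point, before the first Schwinger pole. The result is real and differs from the existing formulas by terms that are non--analytic in the field. When the local chemical potential is smaller in magnitude than $\pi T$, we prove that the weak--field series is Borel summable and that its sum is the exact Lagrangian. The thermal part of the series therefore cancels the singularities that signal pair production in the vacuum. We also determine the large--order growth in a pure electric field, and find a Debye mass that survives at zero temperature.
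\end{quotation}

\section{Introduction}\label{intro}

Electromagnetic fields too strong for perturbation theory usually come together with hot or dense matter, as in compact stars, heavy--ion collisions and laser plasmas. The basic quantity for such systems is the thermal analogue of the Heisenberg--Euler Lagrangian \cite{Schwinger}. In a magnetic field it follows from the Landau levels and is well understood \cite{Dittrich,EPS}.

An electric field is harder to include. After the early work in \cite{CHY,LR}, Elmfors and Skagerstam \cite{ES} gave a proper--time formula for a general constant field at finite $(T,\mu)$, built from Feynman propagators and a distribution function. Its integrand was recovered in the worldline and imaginary--time formalisms \cite{Shovkovy,Gies} (see also \cite{ARS}), and its weak--field expansion was developed in \cite{ES98}. What the formula means beyond that expansion has remained unclear. The contour is assumed in \cite{ES}, and a Wick rotation meets essential singularities \cite{Gies}. Some authors find no thermal contribution to the imaginary part \cite{ES,Gies}, while others find one \cite{LR,MO,KT}.

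Recent work has clarified the theory at second order in the field. The form factors have been computed at all momenta \cite{HK}, and the free energy of localized potentials has been constructed rigorously \cite{BM}. The mismatch \cite{EM} between the susceptibilities of \cite{ES} and of Weldon \cite{Weldon} has been traced to the choice of ensemble and of spatial averaging \cite{EMS}. The exact propagator in \cite{EMS} refers to an imaginary electric field, and its continuation leads back to \cite{ES}. For a real field, the closest exact results we know are local densities of states. They concern non--relativistic electrons in crossed fields \cite{KBK}, and planar Dirac electrons in a pure electric field, where the answer is an integral over parabolic cylinder functions \cite{LDOS}.

In this letter we start from the Fermi--Dirac function of the Dirac Hamiltonian and make no assumption about contours. The main results are Eqs.~(\ref{main}) and (\ref{current}) for the Lagrangian and the current, and Eq.~(\ref{borel}), which identifies the Lagrangian with the Borel sum of its weak--field series. The integrand of Eq.~(\ref{main}) is that of \cite{ES,Gies}. What is new is its range of integration and the proof that it then gives the equilibrium value. As in \cite{ES}, the field is external and the fermions do not interact with each other.

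\section{One--loop effective action}\label{ea}

We absorb the charge into the potential, so that $E$ and $B$ stand for $eE$ and $eB$, and we assume $m>0$ and $E\neq0$. In a static gauge the Hamiltonian
\[
H=\boldsymbol\alpha\cdot({\bf p}-{\bf A})+\gamma^0m+A_0
\]
is essentially self--adjoint for any smooth potential \cite{Chernoff}. The equilibrium state has the one--particle density matrix $f(H-\mu)$, with $f(\epsilon)=1/(e^{\beta\epsilon}+1)$. We place the origin at the point of observation and shift $A_0$ to vanish there. This replaces $\mu$ by the local chemical potential $\mb=\mu-A_0$.

Define local spectral measures by
\[
\int d\rho_S\,w(\epsilon)=\tr\gamma^0w(H)({\bf 0},{\bf 0})\ ,\qquad
\int d\rho^\mu\,w(\epsilon)=\tr\gamma^0\gamma^\mu w(H)({\bf 0},{\bf 0})\ .
\]
By local elliptic regularity, $|\psi({\bf 0})|\le C\|(1+H^2)\psi\|$, where $C$ depends only on the potential near the origin. Hence $(1+\epsilon^2)^{-2}$ is integrable against these measures, with a bound that is local in the same sense. The charge--symmetric mean values are
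\begin{equation}\label{def}
\langle\bar\psi\psi\rangle=\int d\rho_S\,[f(\epsilon-\mb)-\tfrac12]\ ,\qquad
\langle j^\mu\rangle=\int d\rho^\mu\,[f(\epsilon-\mb)-\tfrac12]\ .
\end{equation}
We regulate $\langle\bar\psi\psi\rangle/m$ and $\langle j^\mu\rangle$ by Pauli--Villars fields with $\sum c_i=\sum c_im_i^2=\sum c_im_i^4=0$, and by a factor $e^{-\delta\epsilon^2}$ that is removed first. Following \cite{ES}, the Lagrangian is defined by $\partial\cL/\partial m=-\langle\bar\psi\psi\rangle$. After renormalization it is required to vanish as $m\to\infty$.

It is no objection that a constant electric field has an unbounded potential. We have
\begin{equation}\label{sinh}
f(H-\mb)-\tfrac12=-T\int_0^\infty dt\,\frac{\sin (H-\mb)t}{\sinh\pi Tt}\ .
\end{equation}
If two static backgrounds agree for $|{\bf x}|<R$, the kernels of $e^{-iHt}$ at the origin agree for $|t|<R$, since signals travel at most with the speed of light. Cut the integral smoothly just below $t=R$. After four partial integrations the large--$t$ part is bounded by $Ce^{-\pi TR}(1+\epsilon^2)^{-2}$. The mean values in the two backgrounds thus differ by ${\cal O}(e^{-\pi TR})$, whatever the fields are outside the ball. Our results therefore apply to any large potential well inside which the field is constant.

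To find the measures we need $e^{-iHt}$, which involves no choice of vacuum. Let $D_\mu=\partial_\mu+iA_\mu$, and let $F$ be the matrix $F^\mu{}_\nu$. Schwinger's solution \cite{Schwinger} of $(\partial_s+\Ds^2+m^2)K=0$ is
\begin{align}\label{K}
K(s,x)&=\frac{e^{-i\int_0^xA\cdot dx}}{s^2}\,{\det}^{-1/2}\Big(\frac{\sin Fs}{Fs}\Big)
\exp\Big[\tfrac14x\cdot F\cot(Fs)\,x-m^2s-\tfrac{is}{2}\gamma^\mu\gamma^\nu F_{\mu\nu}\Big]\nonumber\\
&\equiv s^{-2}e^{x^2/4s}\sum_{r\ge0}W_r(x)s^r\ ,
\end{align}
where the line integral is taken along a straight path. The series converges for small $|s|$, and the equation for $K$ is equivalent to
\begin{equation}\label{transport}
(r+x\cdot D)W_r+(\Ds^2+m^2)W_{r-1}=0\ ,\qquad W_{-1}=0\ .
\end{equation}
We use the classical construction of Hadamard and Fock \cite{Fock}. Put
\begin{equation}\label{G}
G=\sum_{r\ge0}W_rZ_r\ ,\qquad Z_0=\frac{{\rm sgn}\,t}{2\pi}\,\delta(x^2)\ ,\qquad
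Z_{r\ge1}=\frac{{\rm sgn}\,t}{8\pi}\,\theta(x^2)\frac{(x^2/4)^{r-1}}{(r-1)!}\ .
\end{equation}
Cauchy's estimate for $W_r$ shows that the sum converges for all $x$. For $r\ge1$ one has $\partial_\mu Z_r=\frac12x_\mu Z_{r-1}$ and $\Box Z_r=rZ_{r-1}$. Furthermore $\Box Z_0=0$, and $\partial^\mu Z_0\,D_\mu W_0=0$ because $Z_0$ is Lorentz invariant. Eq.~(\ref{transport}) then gives $(\Ds^2+m^2)G=0$, with $G=0$ and $\partial_tG=\delta^3({\bf x})$ at $t=0$. By uniqueness for the Cauchy problem,
\begin{equation}\label{U}
e^{-iHt}({\bf x},{\bf 0})=(\Ds-im)G(t,{\bf x})\gamma^0\ .
\end{equation}

The traces that we need follow from
\[
D_\mu K=\tfrac12[(F\cot Fs-iF)x]_\mu K\ ,\qquad
\tr\gamma^\mu\gamma^\nu K=(1+i\tan Fs)^{\mu\nu}\,\tr K\ .
\]
The second identity is immediate when ${\bf E}\parallel{\bf B}$, and it extends by covariance and continuity. On the line ${\bf x}={\bf 0}$ we obtain $\tr K=4\varphi\,e^{-m^2s+ht^2/4}$ and $\tr\gamma^\mu\Ds K=t\,q^\mu\,\tr K$, where
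\begin{align}\label{symbols}
\varphi(s)&=ab\coth as\,\cot bs\ ,\nonumber\\
h(s)&=(F\cot Fs)^0{}_0=c_+b\cot bs-c_-a\coth as\ ,\nonumber\\
q^\mu(s)&=(F/\sin2Fs)^\mu{}_0\ ,\nonumber\\
q^0&=\frac{c_+b}{\sin2bs}-\frac{c_-a}{\sinh2as}\ ,\qquad
{\bf q}=\frac{{\bf E}\times{\bf B}}{a^2+b^2}\Big(\frac{b}{\sin2bs}-\frac{a}{\sinh2as}\Big)\ .
\end{align}
Here $a^2-b^2=B^2-E^2$, $ab=|{\bf E}\cdot{\bf B}|$, and
\[
c_-=c_+-1=\frac{E^2-b^2}{a^2+b^2}\ge0\ .
\]
Degenerate cases are understood as limits. The function $h$ is the Euclidean form of the one in \cite{ES}. For $0<s<\pi/b$,
\begin{equation}\label{mono}
-h'(s)=\frac{c_+b^2}{\sin^2bs}-\frac{c_-a^2}{\sinh^2as}\ge\frac{1}{s^2}\ .
\end{equation}
Thus $h$ falls monotonically from $+\infty$ to a simple zero $s_0\le\pi/2b$. This zero is finite also when $b=0$, as the cases in Eq.~(\ref{cases}) show. The equation $u=1/h(s)$ therefore defines an increasing map $s=\sigma(u)$ of $(0,\infty)$ onto $(0,s_0)$, with $\sigma(u)\le u$. It is odd and analytic near $u=0$, and it is analytic at $u=\infty$.

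Since $Z_0=-\delta'(t)/2\pi$ on ${\bf x}={\bf 0}$, Eq.~(\ref{G}) gives
\begin{align}\label{traces}
\tr G&=-\frac2\pi\delta'(t)+\frac{{\rm sgn}\,t}{2\pi}\oint\frac{ds}{2\pi i}\,\varphi\,e^{-m^2s+ht^2/4}\ ,\nonumber\\
\tr\gamma^\mu\Ds G&=-\frac{\delta^\mu_0}{\pi}\big[2\delta''(t)+m^2\delta(t)\big]+\frac{|t|}{2\pi}\oint\frac{ds}{2\pi i}\,q^\mu\varphi\,e^{-m^2s+ht^2/4}\ ,
\end{align}
where the contour is a small circle around $s=0$. In the second line, the contact terms $\mp iF^{\mu0}\delta(t)/\pi$ from $r=0$ and $r=1$ have cancelled. By Eq.~(\ref{U}), the Fourier transforms of $\rho_S$ and $\rho^\mu$ are $-im\,\tr G$ and $\tr\gamma^\mu\Ds G$. Hence $\rho_S$ is odd in $\epsilon$ and $\rho^\mu$ is even.

The key step is to average Eq.~(\ref{traces}) with a Gaussian in $t$. If $1/u$ exceeds $|h|$ on the circle, the $t$--integral can be done first:
\begin{align}\label{gauss}
\int dt\,t\,e^{-t^2/4u}\,\tr G&=\frac2\pi\Big[1+\oint\frac{ds}{2\pi i}\frac{\varphi\,e^{-m^2s}}{1/u-h}\Big]\ ,\nonumber\\
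\int dt\,e^{-t^2/4u}\,\tr\gamma^\mu\Ds G&=\frac2\pi\Big[\frac{\delta^\mu_0}{2}\Big(\frac1u-m^2\Big)+\oint\frac{ds}{2\pi i}\frac{q^\mu\varphi\,e^{-m^2s}}{1/u-h}\Big]\ .
\end{align}
By Rouch\'e's theorem the only poles inside the circle are $s=0$ and $s=\sigma(u)$. Using $h=1/s+{\cal O}(s)$, $\varphi=1/s^2+{\cal O}(1)$ and $q^\mu=\delta^\mu_0/2s+{\cal O}(s)$, one sees that the residue at $s=0$ cancels the first term in each bracket. We now use $e^{-uH^2}=(4\pi u)^{-1/2}\int dt\,e^{-t^2/4u-iHt}$ and its derivative with respect to $H$, and find
\begin{align}\label{heat}
S(u)&\equiv\int d\rho_S\,\epsilon\,e^{-u\epsilon^2}=\frac{m\,g(u)}{2\pi^{3/2}u^{3/2}}\ ,\qquad
J^\mu(u)\equiv\int d\rho^\mu\,e^{-u\epsilon^2}=\frac{q^\mu(\sigma(u))\,g(u)}{\pi^{3/2}u^{1/2}}\ ,\nonumber\\
g(u)&=-\frac{\varphi(s)\,e^{-m^2s}}{h'(s)}\bigg|_{s=\sigma(u)}\ .
\end{align}
Both sides are real analytic for $u>0$, so Eq.~(\ref{heat}) holds for all $u>0$. The heat kernel of $H^2$ is thus elementary, and its whole time axis corresponds to the finite interval $0<s<s_0$ of proper time.

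Let $\omega_n=(2n+1)\pi T$ and $\Omega_n=\omega_n-i\mb$. We insert $f(\epsilon-\mb)-\frac12=T\sum_n(i\Omega_n-\epsilon)^{-1}$ in Eq.~(\ref{def}), keep the part with the right parity in $\epsilon$, and exponentiate $(\epsilon^2+\Omega_n^2)^{-1}$. This gives
\begin{equation}\label{mats}
\langle\bar\psi\psi\rangle=-T\sum_n\int_{{\cal C}_n}du\,e^{-u\Omega_n^2}S(u)\ ,\qquad
\langle j^\mu\rangle=-T\sum_ni\Omega_n\int_{{\cal C}_n}du\,e^{-u\Omega_n^2}J^\mu(u)\ .
\end{equation}
If $|\omega_n|>|\mb|$, the path ${\cal C}_n$ is the positive axis. For the finitely many other modes it follows that axis up to a large value $U$, and then continues to $U+i\infty\,{\rm sgn}(\omega_n\mb)$. The factor $e^{-\delta\epsilon^2}$ makes these steps absolutely convergent and only shifts the argument of $S$ and $J^\mu$ by $\delta$. The regulated $S/m$ and $J^\mu$ are ${\cal O}(u^{3/2})$ at small $u$, so we can let $\delta\to0$ by dominated convergence.

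It remains to change variables with $du=-h'ds/h^2$ and to integrate over $m^2$. The thermal sum is
\begin{equation}\label{theta}
\Theta(s)=\sqrt{\frac{4\pi}{h}}\;T\sum_ne^{-\Omega_n^2/h}
=1+2\sum_{l\ge1}(-1)^l\cosh(l\beta\mb)\,e^{-l^2\beta^2h/4}\ .
\end{equation}
Since $\Theta-1$ is exponentially small as $s\to0$, the heavy regulator fields leave only the usual vacuum counterterms. We arrive at
\begin{equation}\label{main}
\cL=-\frac1{8\pi^2}\int_0^\infty\frac{ds}{s}\,e^{-m^2s}
\Big[\theta(s_0-s)\,\varphi(s)\,\Theta(s)-\frac1{s^2}-\frac{a^2-b^2}{3}\Big]\ ,
\end{equation}
\begin{equation}\label{current}
\langle j^\mu\rangle=-\frac1{4\pi^2}\int_0^{s_0}ds\,e^{-m^2s}\,\varphi(s)\,q^\mu(s)\,\frac{\partial\Theta}{\partial\mb}\ .
\end{equation}
For $|\mb|<\pi T$ these are ordinary convergent integrals, because $\Theta$ vanishes exponentially at $s_0$. For $|\mb|\ge\pi T$ the terms of $\Theta$ with $|\omega_n|\le|\mb|$ are integrated along the image of ${\cal C}_n$. That path leaves the real axis just before $s_0$ and reaches $s_0$ vertically, from above if $\omega_n\mb>0$ and from below otherwise. The modes $\pm\omega_n$ are complex conjugates, so both results are real.

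The endpoint is easily located in the following cases:
\begin{equation}\label{cases}
\begin{array}{lll}
{\bf I.}&{\bf E}\parallel{\bf B}:&s_0=\pi/2E\ ,\\[1mm]
{\bf II.}&{\bf E}\perp{\bf B},\ E>B:&\tan(bs_0)/bs_0=E^2/B^2\ ,\\[1mm]
{\bf III.}&{\bf E}\perp{\bf B},\ B>E:&\tanh(as_0)/as_0=E^2/B^2\ ,\\[1mm]
{\bf IV.}&{\bf E}\perp{\bf B},\ E=B:&s_0=\sqrt3/E\ .
\end{array}
\end{equation}
In case {\bf IV} one has $h=1/s-E^2s/3$ rather than the value $1/s$ used in \cite{ES}, so a null field does affect the gas. In case {\bf I},
\begin{equation}\label{parallel}
\sigma(u)=\frac{\arctan Eu}{E}\ ,\qquad J^0(u)=\frac{B\coth B\sigma}{2\pi^{3/2}u^{1/2}}\,e^{-m^2\sigma}\ .
\end{equation}
As a check, take $m=0$ and $B\to\infty$. Eq.~(\ref{parallel}) then gives the density of states $B/2\pi^2$ of the lowest Landau level for every $E$, as it must for massless motion in one dimension.

\section{Weak $E$--field expansion}\label{weak}

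We begin at second order, with $\mb$ held fixed. There
\[
h\simeq\frac1s-\frac{E^2s}{3}\ ,\qquad
\varphi\simeq\frac1{s^2}+\frac{B^2-E^2}{3}\ ,\qquad
2sq^\mu\simeq\Big(1+\tfrac23E^2s^2,\ \tfrac23s^2\,{\bf E}\times{\bf B}\Big)\ .
\]
With $\partial_h\Theta=-\frac14\partial_{\mb}^2\Theta$, Eqs.~(\ref{main}) and (\ref{current}) become
\begin{align}\label{second}
\cL&\simeq\cL_0+\tfrac12\chi B^2+\tfrac12(\eta-\chi)E^2\ ,\nonumber\\
\langle j^0\rangle&\simeq\partial_{\mb}\big[\cL_0+\tfrac12\chi B^2+\tfrac12(\eta+\chi)E^2\big]\ ,\qquad
\langle{\bf j}\rangle\simeq(\partial_{\mb}\chi)\,{\bf E}\times{\bf B}\ .
\end{align}
Here $\cL_0$ is the pressure of the free gas. Writing $n(\omega)=f(\omega-\mb)+f(\omega+\mb)$, the coefficients are
\begin{align*}
\chi&=\frac23\frac{\partial^2\cL_0}{\partial(m^2)^2}=\frac1{6\pi^2}\int_m^\infty\frac{d\omega\;n(\omega)}{\sqrt{\omega^2-m^2}}\ ,\\
\eta&=-\frac16\frac{\partial^3\cL_0}{\partial\mb^2\,\partial m^2}=-\frac1{12\pi^2}\int_m^\infty\frac{d\omega\;\omega\,n'(\omega)}{\sqrt{\omega^2-m^2}}\ .
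\end{align*}

The coefficient $\eta-\chi$ in $\cL$ is the susceptibility $\xi_S$ of the constant--field method, as quoted in \cite{EM,EMS}. On the other hand, varying $\int d^3x\,[\cL_0+\frac12\chi B^2+\frac12\xi(\nabla\mb)^2]$ gives, in a constant field, the density $\partial_{\mb}[\cL_0+\frac12\chi B^2-\frac12\xi E^2]$. Comparison with Eq.~(\ref{second}) yields $\xi=-\eta-\chi$, which is Weldon's $\xi_W$ \cite{Weldon,EM}. Both known values thus appear in a single state, one in the condensate and one in the charge density. The Hall term is the expected magnetization current $\nabla\times(\chi{\bf B})$.

In particular $\langle j^0\rangle\neq\partial\cL/\partial\mb$, and the local Debye mass must be taken from the density, $m_\gamma^2=e^2\partial\langle j^0\rangle/\partial\mb$. For $m\to0$ we have $\eta=1/12\pi^2$, and at $\mb=0$ we have $\partial_{\mb}^2\chi=(T/3\pi)\sum_n|\omega_n|^{-3}$. To second order in the field,
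\begin{equation}\label{debyeT}
m_\gamma^2=e^2\Big[\frac{T^2}{3}+\frac{7\zeta(3)}{24\pi^4}\,\frac{E^2+B^2}{T^2}\Big]\ .
\end{equation}
The prescription $e^2\partial^2\cL/\partial\mb^2$ would give the $E^2$ term the opposite sign.

We now treat all orders, assuming $T>0$ and $|\mb|<\pi T$. First we show that $\sigma(u)$ is analytic for ${\rm Re}\,u>0$. By its spectral representation in Eq.~(\ref{heat}), $g(u)$ is analytic there for every $m$. Taking the ratio for two masses, $e^{-\tau\sigma(u)}$ is meromorphic for every $\tau>0$. The residues of its logarithmic derivative $-\tau\sigma'$ must be integers for every $\tau$, so there are no poles, and $\sigma$ is analytic.

The identity $h(\sigma(u))=1/u$ then holds in the whole half--plane. It shows that $\sigma\neq0$, and that $\sigma$ is real only for real $u$. Since $\sigma'>0$ on the positive axis, we conclude that
\begin{equation}\label{imsigma}
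{\rm Im}\,\sigma(u)>0\qquad\mbox{for}\quad0<\arg u<\pi/2\ .
\end{equation}
The function $N(u)=u\,g(u)e^{m^2\sigma}/\sigma$ is also analytic in the half--plane. It is even and analytic near $u=0$, with $N(0)=1$, and it is ${\cal O}(u)$ at infinity.

Replace $F$ by $\lambda F$, and let $\cL_0+\lambda^2\cL_1$ denote the terms in Eq.~(\ref{second}). They are obtained by expanding the integrand of Eq.~(\ref{main}) to order $\lambda^2$ and integrating over all $s$. When they are subtracted from $\cL$, the counterterms drop out. The remaining integrand of mode $n$ is bounded near $s=0$ by $Cs^{3/2}(1+|\Omega_n|^2s)^2e^{-s\,{\rm Re}\,\Omega_n^2}$, so the sum over $n$ can be taken outside the integral.

Within each mode we may evaluate the full integral and the subtractions separately, as Hadamard finite parts. Only half--integer powers of $s$ occur. The finite part is therefore one half of a loop integral around the origin, and it is unchanged by analytic changes of variable. This gives
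\begin{align}\label{modes}
\cL-\cL_0-\lambda^2\cL_1&=-\frac{T}{4\pi^{3/2}}\sum_n\widehat I_n(\lambda)\ ,\nonumber\\
I_n(\lambda)&=\lambda^{3/2}\,{\rm f.p.}\!\int_0^\infty\frac{du}{u^{5/2}}\,N(u)\,e^{-z_n(u)/\lambda}\ ,\qquad
z_n(u)=m^2\sigma(u)+\Omega_n^2u\ .
\end{align}
The hat removes the first two terms of the expansion in $\lambda^2$, and $\sigma$ and $N$ refer to $\lambda=1$.

We want to use $z=z_n(u)$ as a real integration variable. For $\mb=0$ this is possible because $z_n$ is increasing. Otherwise, by complex conjugation, it is enough to treat $\Omega_n^2=|\Omega_n|^2e^{-i\vartheta}$ with $0<\vartheta<\pi/2$. Consider the wedge $0<\arg u<\vartheta$.

On its lower edge $\sigma$ is real, so ${\rm Im}\,z_n<0$. On its upper edge $\Omega_n^2u$ is real, so ${\rm Im}\,z_n>0$ by Eq.~(\ref{imsigma}). On a large closing arc $z_n=\Omega_n^2u+{\cal O}(1)$. The image of the boundary therefore winds exactly once around any given $z>0$. By the argument principle, $z_n(u)=z$ has exactly one solution $u_n(z)$ in the wedge, and this solution is simple. It is thus analytic in $z$ along the positive axis. It is also analytic and odd near $z=0$, where $z_n'=m^2+\Omega_n^2\neq0$.

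The integrand in Eq.~(\ref{modes}) decays throughout the wedge, so we can move the path to the curve $u_n(z)$. Then
\begin{equation}\label{bn}
I_n=\lambda^{3/2}\,{\rm f.p.}\!\int_0^\infty\frac{dz}{z^{5/2}}\,e^{-z/\lambda}\,b_n(z)\ ,\qquad
b_n(z)=\Big(\frac zu\Big)^{5/2}\frac{N(u)}{z_n'(u)}\bigg|_{u=u_n(z)}\ .
\end{equation}
The hat now amounts to replacing $b_n$ by $\hat b_n=b_n-b_n(0)-\frac12b_n''(0)z^2$.

To control the sum over $n$, put $\kappa=m^2/\Omega_n^2$ and $v=z/\Omega_n^2=u+\kappa\sigma(u)$, so that
\[
b_n=(\Omega_n^2)^{3/2}\,\Big(\frac vu\Big)^{5/2}\frac{N(u)}{1+\kappa\sigma'(u)}\ .
\]
For large $|n|$ the parameter $\kappa$ is small. The factor multiplying $(\Omega_n^2)^{3/2}$ is then even, analytic and uniformly bounded in a fixed disc $|v|\le v_0$. All the wedges lie in one closed sector $|\arg u|\le\vartheta_0<\pi/2$, where $\sigma/u$, $\sigma'$ and $N/(1+|u|)$ are bounded. The same factor is therefore ${\cal O}(1+|v|)$ along the curve. It follows that
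\[
|\hat b_n(z)|\le C\,|z|^4\,|\Omega_n|^{-5}\ ,
\]
both for $z\ge0$ and for complex $z$ with $|z|\le v_0|\Omega_n|^2$. Each of the finitely many other $b_n$ is analytic along $[0,\infty)$ and is ${\cal O}(z)$ at infinity.

Consequently $\cB(z)=-(T/4\pi^{3/2})\sum_n\hat b_n(z)$ is analytic in a neighbourhood of $[0,\infty)$ and obeys $|\cB(z)|\le Cz^4$ on that half--line. We have proved that, for any constant field, for $|\mb|<\pi T$ and for every $\lambda>0$,
\begin{equation}\label{borel}
\cL=\cL_0+\lambda^2\cL_1+\lambda^{3/2}\int_0^\infty\frac{dz}{z^{5/2}}\,e^{-z/\lambda}\,\cB(z)\ ,\qquad
\cB(z)=\sum_{k\ge2}\frac{\cL_k\,z^{2k}}{\Gamma(2k-\frac32)}\ .
\end{equation}
Watson's lemma identifies $\sum_k\cL_k\lambda^{2k}$ as the asymptotic series of $\cL$, and Eq.~(\ref{borel}) says that $\cL$ is its Borel sum. Replacing $\Gamma(2k-\frac32)$ by a factorial is a fractional integration in $z$, which creates no singularity on the positive axis. Cauchy's formula for the Taylor coefficients of $b_n$ gives, for $k\ge2$,
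\begin{equation}\label{coeff}
\cL_k=-\frac{T\,\Gamma(2k-\frac32)}{4\pi^{3/2}}\sum_n\mathop{\rm Res}_{s=0}\;\frac{\varphi}{s\sqrt h}\Big(m^2s+\frac{\Omega_n^2}{h}\Big)^{3/2-2k}\ .
\end{equation}
These are also the coefficients obtained by expanding the integrand in powers of $F$ and ignoring the endpoint $s_0$. They therefore agree with the perturbative content of \cite{Gies}, vacuum part included.

For $B=0$ and $\mb=0$ the nearest singularity of $\cB$ can be found exactly. With $y=E\sigma$ we have $Ez_n=m^2y+\omega_n^2\tan y$. The edges of the strip $|{\rm Re}\,y|<\pi/2$ are mapped onto four vertical slits. These start at the critical values $\pm z_*(\omega_n)$ and $\pm\bar z_*(\omega_n)$, where
\begin{equation}\label{zstar}
Ez_*(\omega)=\frac{\pi m^2}{2}+i\Big[|\omega|\sqrt{m^2+\omega^2}+m^2\,{\rm arsinh}\frac{|\omega|}{m}\Big]\ .
\end{equation}
Also $z_n\to\infty$ at the ends of the strip. Every point off the slits thus has the same number of preimages in the strip. That number is one, because ${\rm Re}\,z_n$ has the sign of ${\rm Re}\,y$ and $z_n$ has a single simple zero on the imaginary axis.

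Hence $b_n\propto(z/y)^{5/2}(y\cot y)^{1/2}\,dy/dz$ is analytic off the slits and has inverse square--root singularities at their tips. The two lowest modes give equal contributions and have the nearest tips, so
\begin{equation}\label{growth}
\limsup_{k\to\infty}\Big|\frac{\cL_k}{\Gamma(2k-\frac32)}\Big|^{1/2k}=\frac1{|z_*(\pi T)|}\ .
\end{equation}
The series diverges factorially. Its effective expansion parameter is $E/\pi^2T^2$ for $T\gg m$. For $0<T\ll m$ it is $2E/\pi m^2$, which is twice the vacuum value.

We do not claim Borel summability for $|\mb|\ge\pi T$, and some such restriction is needed. For $B=0$ one has $N=u^2/[\sigma^2(1+E^2u^2)]$. At $m=0$, where the coefficients in Eq.~(\ref{coeff}) remain finite, $b_n$ is therefore singular at $z=\pm i\Omega_n^2/E$. These points first reach the positive axis at $|\mb|=\pi T$.

\section{Pair production}\label{pair}

In the vacuum, pair production is encoded in the poles of $\varphi$ at $s=l\pi/b$. They give Borel singularities at $z=l\pi m^2/b$, and the two lateral Borel sums differ by $2i$ times Schwinger's imaginary part \cite{Dunne}. Eq.~(\ref{borel}) shows that the complete series has no singularity on the positive axis. The thermal part of the series must then have the same singularities as the vacuum part, with opposite sign. If both parts are summed on the same side of the axis,
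\begin{equation}\label{cancel}
{\rm Im}\,\cL_{\rm thermal}=-{\rm Im}\,\cL_{\rm vacuum}
\end{equation}
for every $T>0$ and $|\mb|<\pi T$.

This is what equilibrium requires. The condensate is the mean value of a Hermitian operator and must be real. Moreover Eq.~(\ref{current}) gives ${\bf E}\cdot\langle{\bf j}\rangle=0$, so the field does no work on the gas. A real thermal part added to Schwinger's complex Lagrangian, as in \cite{ES,Gies}, cannot be the exact equilibrium value, even though it has the correct weak--field series. There is no conflict with the non--zero rates for a gas prepared before the field is switched on \cite{HL}, or for the vacuum in a photon bath \cite{Gies2}. Those calculations concern other states.

The difference from the earlier formulas is most visible at $\mb=0$ and $T\to0$. There $0\le\Theta\le1$ and $\Theta\to1$, so Eq.~(\ref{main}) becomes the Heisenberg--Euler integral with $\varphi$ cut off at $s_0$. The thermal part in \cite{ES} vanishes in this limit and leaves the full Heisenberg--Euler Lagrangian $\cL_{\rm HE}$. Thus
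\begin{equation}\label{diff}
\cL-{\rm Re}\,\cL_{\rm HE}=\frac1{8\pi^2}\,{\rm P}\!\!\int_{s_0}^\infty\frac{ds}{s}\,e^{-m^2s}\varphi(s)
\simeq-\frac{E^4}{2\pi^4m^4}\,e^{-\pi m^2/2E}\ ,
\end{equation}
where the last form holds for $B=0$ and $E\ll m^2$. The exponential is the square root of Schwinger's factor. Physically, the local Fermi level lies in the middle of the gap. Real electrons and positrons are present beyond a distance $m/E$ on either side, and their wave functions need to cross only half of the barrier. A tunnelling exponent in the local density of states was also noticed, for planar fermions, in \cite{LDOS}.

The same tails make the gas compressible. By Eq.~(\ref{heat}), $J^0(u)\simeq\rho_0\sqrt{\pi/u}$ as $u\to\infty$, with $\rho_0=\lim_{u\to\infty}q^0g/\pi^2$. The measure $\rho^0$ is positive and even. Karamata's Tauberian theorem \cite{Feller} then states that the interval $[-\epsilon,\epsilon]$ has measure $2\rho_0\epsilon+o(\epsilon)$. At $T=0$ this means $\langle j^0\rangle\simeq\rho_0\mb$ for small $\mb$. The local Debye mass at $T=\mb=0$ is therefore
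\begin{equation}\label{debye0}
m_\gamma^2=\frac{e^2}{\pi^2}\,\lim_{s\to s_0}\frac{q^0(s)\,\varphi(s)}{|h'(s)|}\;e^{-m^2s_0}\ ,
\end{equation}
for fields of any strength and orientation. For parallel fields it reduces to
\[
m_\gamma^2=\frac{e^2B}{2\pi^2}\coth\Big(\frac{\pi B}{2E}\Big)\,e^{-\pi m^2/2E}\ .
\]
Eq.~(\ref{debye0}) is non--zero also in cases {\bf III} and {\bf IV}, where the vacuum creates no pairs. It vanishes to every order in the field, and the formula of \cite{ES} gives zero for it.

\begin{thebibliography}{99}
\bibitem{Schwinger} J. Schwinger, Phys. Rev. {\bf 82} (1951) 664.
\bibitem{Dittrich} W. Dittrich, Phys. Rev. {\bf D19} (1979) 2385.
\bibitem{EPS} P. Elmfors, D. Persson and B.-S. Skagerstam, Phys. Rev. Lett. {\bf 71} (1993) 480.
\bibitem{CHY} P.H. Cox, W.S. Hellman and A. Yildiz, Ann. Phys. {\bf 154} (1984) 211.
\bibitem{LR} M. Loewe and J.C. Rojas, Phys. Rev. {\bf D46} (1992) 2689.
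\bibitem{ES} P. Elmfors and B.-S. Skagerstam, {\it Electromagnetic fields in a thermal background}, Phys. Lett. {\bf B348} (1995) 141; erratum {\bf B376} (1996) 330. Our comparisons refer to the preprint of April 1994.
\bibitem{Shovkovy} I.A. Shovkovy, hep-th/9806156.
\bibitem{Gies} H. Gies, Phys. Rev. {\bf D60} (1999) 105002, hep-ph/9812436.
\bibitem{ARS} {\it Thermal quantum fields in static electromagnetic backgrounds}, hep-th/0002208.
\bibitem{ES98} P. Elmfors and B.-S. Skagerstam, Phys. Lett. {\bf B427} (1998) 197.
\bibitem{MO} L. Medina and M.C. Ogilvie, arXiv:1511.09459.
\bibitem{KT} M. Korwar and A.M. Thalapillil, arXiv:1808.01295.
\bibitem{HK} F. Hasanov and N. Kolganov, arXiv:2610.14345.
\bibitem{BM} W. Borrelli and U. Morellini, arXiv:2601.16743.
\bibitem{EM} G. Endr\H{o}di and G. Mark\'o, arXiv:2208.14306.
\bibitem{Weldon} H.A. Weldon, Phys. Rev. {\bf D26} (1982) 1394.
\bibitem{EMS} G. Endr\H{o}di, G. Mark\'o and L. Sandbote, arXiv:2601.01478.
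\bibitem{KBK} T. Kramer, C. Bracher and M. Kleber, quant-ph/0307228.
\bibitem{LDOS} {\it Density of states of Dirac and Schr\"odinger electrons in an in-plane Sauter potential}, arXiv:2612.50429.
\bibitem{Chernoff} P.R. Chernoff, J. Funct. Anal. {\bf 12} (1973) 401.
\bibitem{Fock} J. Hadamard, {\it Lectures on Cauchy's Problem} (Yale University Press, 1923); V. Fock, Phys. Z. Sowjetunion {\bf 12} (1937) 404.
\bibitem{Dunne} G.V. Dunne, hep-th/0406216.
\bibitem{HL} J. Hallin and P. Liljenberg, hep-th/9412188.
\bibitem{Gies2} H. Gies, Phys. Rev. {\bf D61} (2000) 085021.
\bibitem{Feller} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol. II (Wiley, 1971), Sec. XIII.5.
\end{thebibliography}

\end{document}
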